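\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\theenumi}{\textup{(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\sffamily On the Aron-Boyd-Ryan-Zalduendo Dichotomy\\ for Quadratic Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
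\maketitle

\begin{abstract}
\noindent
A quadratic form on a real Banach space may vanish only at the origin, but some
nonseparable spaces carry no such form. In 2003, Aron, Boyd, Ryan and Zalduendo
[\emph{Positivity}~7 (2003), pp.~285--295] proved that on a space without a
positive definite quadratic form, every quadratic form vanishes on an
infinite-dimensional subspace. It has been conjectured that the subspace can
always be taken nonseparable. This is known for spaces of type~$2$ and for
$C(K)$ spaces.

We disprove the conjecture in ZFC. In every uncountable density there is a
Banach space that admits no positive definite quadratic form, and yet carries a
quadratic form all of whose zero subspaces are separable. The space has type~$p$
for every $p<2$ and cotype~$q$ for every $q>2$, so the exponent in the
type~$2$ theorem is optimal. The construction uses vector-valued Pisier-Xu norms
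and a Countryman line.
\end{abstract}

\section{Introduction}

The linear structure of the zero set of a polynomial depends strongly on the
scalar field. By a theorem of Plichko and Zagorodnyuk \cite{PZ}, every
homogeneous polynomial of positive degree on an infinite-dimensional complex
space vanishes on an infinite-dimensional subspace. Over the reals, positive
definite quadratic forms are an obstruction. Aron, Boyd, Ryan and Zalduendo
\cite{ABRZ} showed that in degree two they are the only obstruction: either a
real Banach space admits a positive definite quadratic form, or each quadratic
form on it has an infinite-dimensional zero subspace. Spaces of the second kind
are nonseparable, and the problem of whether the zero subspace can be taken
\emph{nonseparable} as well goes back to the same paper.

The conjectured positive answer has been confirmed in a number of cases. It was
obtained in \cite{ABRZ} for spaces of type~$2$, and for spaces with no positive
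definite $4$-homogeneous polynomial. Banakh, Plichko and Zagorodnyuk \cite{BPZ}
and Ferrer \cite{Fe07} treated further classes of spaces and of polynomials,
and Ferrer \cite{Fe09} proved the conjecture for all $C(K)$ spaces. In the
complex case, Avil\'es and Todorcevic \cite{AT} constructed a quadratic form on
$\ell_1(\omega_1)$ with only separable zero subspaces. Their example does not
decide the real problem, because real $\ell_1(\omega_1)$ carries a positive
definite form. To our knowledge, the real problem has remained open.

We show that the answer is negative. For every uncountable cardinal $\kappa$, we
construct a real Banach space of density $\kappa$ with no positive definite
quadratic form, and a quadratic form on it with no nonseparable zero subspace.
The space has type~$p$ for all $p<2$ and cotype~$q$ for all $q>2$, and no axiom
beyond ZFC is used. In particular, the conjecture holds for all spaces of
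type~$p$ exactly when $p=2$ (see Theorem~\ref{t:main} and
Corollary~\ref{c:type}).

Section~\ref{s:aux} contains auxiliary results on linear orders and uncountable
families of vectors. In Section~\ref{s:PX}, we study a vector-valued version of
an interpolation norm of Pisier and Xu \cite{PX}. It is used in
Section~\ref{s:W} to build a space $W$ with a symmetric form, obtained by two
skew operations, that oscillates on uncountable families. In
Section~\ref{s:main}, we build a space $G$ with a diagonal form of Lorentzian
type, and we obtain the counterexample by linking the negative coordinates of
$G$ to the coordinates of $W$. Consequences are drawn in Section~\ref{s:sharp},
and Section~\ref{s:conc} lists two remaining questions.

Let us fix the terminology. Throughout,
\begin{equation*}
\text{all vector spaces are real, and all quadratic forms are continuous.}
\end{equation*}
Thus a \emph{quadratic form} on a Banach space $X$ is a function $Q(x)=B(x,x)$,
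where $B$ is a bounded symmetric bilinear form. It is \emph{positive definite}
if $Q(x)>0$ for all $x\neq0$. Such a form exists if and only if there is an
injective bounded operator from $X$ into a Hilbert space. A \emph{zero subspace}
of $Q$ is a linear subspace $Z$ with $Q|_Z=0$; equivalently, $B$ vanishes on
$Z\times Z$. A normed space has \emph{type} $p\in[1,2]$, respectively
\emph{cotype} $q\in[2,\infty)$, if there is a constant $C$ such that
\[
\Big(\mathbb E\Big\|\sum_i\varepsilon_ix_i\Big\|^2\Big)^{1/2}
\le C\Big(\sum_i\|x_i\|^p\Big)^{1/p},
\quad\text{respectively}\quad
\Big(\sum_i\|x_i\|^q\Big)^{1/q}\le
C\Big(\mathbb E\Big\|\sum_i\varepsilon_ix_i\Big\|^2\Big)^{1/2},
\]
for all finite families $(x_i)$. Here the $\varepsilon_i$ are independent
uniform signs. By the Khintchine-Kahane inequality \cite[Chapter~11]{DJT}, the
second moment may be replaced by any other finite moment.

We write $c_{00}(L;E)$ for the space of finitely supported functions from a set
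$L$ to a vector space $E$, and $\one_t\xi$ for the function equal to $\xi$ at $t$
and to $0$ elsewhere. If $L$ is linearly ordered by $<$, then an \emph{interval}
is any order-convex subset of $L$, and $\sgn_<(s,t)$ equals $1$, $0$ or $-1$
according as $s<t$, $s=t$ or $s>t$. The set of countable ordinals is denoted by
$\omega_1$, and its usual order by $<$. Finite direct sums of normed spaces
carry the sum norm.

\begin{definition}[Aron-Boyd-Ryan-Zalduendo dichotomy]
A Banach space $X$ \emph{satisfies the dichotomy} if $X$ admits a positive
definite quadratic form, or every quadratic form on $X$ has a nonseparable zero
subspace.
\end{definition}

The conjecture asserts that every Banach space satisfies the dichotomy. We shall
rule out zero subspaces by means of the following quantity.

\begin{definition}[oscillation]
The \emph{oscillation} of a symmetric bilinear form $B$ on a family
$(x_\lambda)_{\lambda\in J}$ is
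\[
\osc_B(x_\lambda:\lambda\in J):=
\operatorname{diam}\{B(x_\lambda,x_\mu)\mid \lambda,\mu\in J,\ \lambda\ne\mu\}.
\]
\end{definition}

\section{Auxiliary results on orders and uncountable families}\label{s:aux}

We need two theorems of ZFC.

\begin{fact}[$\Delta$-system lemma]\label{f:delta}
\emph{(See \cite[Chapter~II, \S1]{Kunen}.)}
Let $(F_\lambda)_{\lambda\in I}$ be finite sets, with $I$ uncountable. Then
there are an uncountable $J\subseteq I$ and a finite set $F$, the \emph{root},
such that $F_\lambda\cap F_\mu=F$ for all distinct $\lambda,\mu\in J$.
\end{fact}

\begin{fact}[Shelah]\label{f:shelah}
\emph{(See \cite{Shelah}, and also \cite{Tod}.)}
There is a linear order $\prec$ on the set $\omega_1$ such that
$\omega_1\times\omega_1$, ordered coordinatewise by $\preceq$, is a union of
countably many chains.
\end{fact}

Such an order is called a \emph{Countryman line}. We fix one for the rest of the
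paper and recall two of its standard properties.

\begin{lemma}\label{l:country}
The following hold.
\begin{enumerate}
\item\label{l:country1} For every $n$, the set $\omega_1^n$, ordered
coordinatewise by $\preceq$, is a union of countably many chains.
\item\label{l:country2} Every uncountable $J\subseteq\omega_1$ contains a
$<$-increasing sequence that is strictly $\prec$-increasing, and a
$<$-increasing sequence that is strictly $\prec$-decreasing.
\end{enumerate}
\end{lemma}

\begin{proof}
Partition $\omega_1^2$ into countably many chains.

\ref{l:country1}: Classify the tuples $(a_i)$ according to the chains containing
the pairs $(a_i,a_j)$. If $(a_i)$ and $(b_i)$ are in the same class, then
$a_i\prec b_i$ and $b_j\prec a_j$ cannot both hold. Hence they are comparable.

\ref{l:country2}: Suppose that $J$ contains no strictly $\prec$-decreasing
sequence. Then $\prec$ well-orders $J$, so $J$ contains a set $D$ of
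$\prec$-order type $\omega_1$. For each $\alpha\in D$, one of the chains meets
$\{\alpha\}\times D$ in an uncountable set. The same chain does so for some
$\alpha\prec\alpha'$. It then contains points $(\alpha,\beta)$ and
$(\alpha',\beta')$ with $\beta'\prec\beta$, which is absurd. The same argument
applies to the reverse of $\prec$. Finally, every sequence of distinct ordinals
has a $<$-increasing subsequence.
\end{proof}

The next observation extracts a sum of squares from the skew kernel $\sgn$.

\begin{lemma}\label{l:squares}
Let $(a_i^m)_{m\ge1}$, $1\le i\le n$, be strictly increasing sequences in a
linearly ordered set $(L,<)$. Then there are $m<m'$ and a partition of
$\{1,\dots,n\}$ into sets $M_1,\dots,M_s$ such that the following hold.
\begin{enumerate}
\item\label{l:squares1} $a_i^m<a_j^m$ whenever $i\in M_\nu$, $j\in M_{\nu'}$ and
$\nu<\nu'$.
\item\label{l:squares2} For all vectors $\varphi_1,\dots,\varphi_n$ in a Hilbert
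space,
\[
\sum_{i,j}\sgn_<(a_i^m,a_j^{m'})\scal{\varphi_i}{\varphi_j}
=\sum_{\nu=1}^s\Big\|\sum_{i\in M_\nu}\varphi_i\Big\|^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The initial segments $L_i:=\{t\in L\mid t<a_i^m\text{ for some }m\}$ are totally
ordered by inclusion, and $L_i$ contains every $a_i^m$. Group the indices $i$
according to $L_i$, and list the groups by increasing $L_i$. Choose $m$ so large
that $a_i^m\notin L_j$ whenever $L_j\subsetneq L_i$. This gives
\ref{l:squares1}. Then choose $m'>m$ so large that $a_i^m<a_j^{m'}$ whenever
$L_i\subseteq L_j$. Now $\sgn_<(a_i^m,a_j^{m'})$ equals $1$ if
$L_i\subseteq L_j$, and $-1$ otherwise. If $i$ and $j$ are in different groups,
the terms $(i,j)$ and $(j,i)$ therefore cancel. The remaining terms give
\ref{l:squares2}.
\end{proof}

We turn to Banach spaces.

\begin{lemma}\label{l:basis}
Let $S$ be a separable Banach space. Let $U$ be the completion of
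$c_{00}(\omega_1;S)$ under a norm for which the maps $\xi\mapsto\one_\gamma\xi$
and $u\mapsto u(\gamma)$ are bounded, and the restrictions $P_\alpha$ to
$[0,\alpha)$, $\alpha\le\omega_1$, have norm at most one. Extend the evaluations
and restrictions to $U$ by continuity. Then the following hold.
\begin{enumerate}
\item\label{l:basis1} $P_\alpha U$ is separable for every $\alpha<\omega_1$.
\item\label{l:basis2} For $u\in U$, the map $\alpha\mapsto P_\alpha u$ is
continuous on $[0,\omega_1]$ with its order topology.
\item\label{l:basis3} If $u\in U$ and $u(\gamma)=0$ for all $\gamma\ge\alpha$,
then $u=P_\alpha u$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{l:basis1}: The space $P_\alpha U$ is the closed span of countably many
copies of $S$.
\ref{l:basis2}: This is clear if $u$ is finitely supported, and the general case
follows by uniform approximation.
\ref{l:basis3}: We have $P_{\gamma+1}u=P_\gamma u+\one_\gamma u(\gamma)$.
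Transfinite induction, with \ref{l:basis2} at limit stages, gives
$P_\beta u=P_\alpha u$ for $\alpha\le\beta\le\omega_1$. Take $\beta=\omega_1$.
\end{proof}

\begin{lemma}\label{l:tame}
Let $B$ be a bounded symmetric bilinear form on a Banach space $U$. Suppose that
$U$ is the closed span of separable subspaces $U_\gamma$ with
$B(U_\gamma,U_{\gamma'})=\{0\}$ for $\gamma\neq\gamma'$. Let
$(x_\lambda)_{\lambda\in I}$ be a family in $U$ with $I$ uncountable, and let
$\varepsilon>0$. Then $\osc_B(x_\lambda:\lambda\in J)\le\varepsilon$ for some
uncountable $J\subseteq I$.
\end{lemma}

\begin{proof}
After shrinking $I$, the family is bounded. A uniformly small perturbation of
the family then changes all oscillations by a uniformly small amount. So we may
assume that $x_\lambda=\sum_{\gamma\in F_\lambda}x_{\lambda,\gamma}$, where
$F_\lambda$ is finite and $x_{\lambda,\gamma}\in U_\gamma$. By
Fact~\ref{f:delta}, we may also assume that the $F_\lambda$ form a
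$\Delta$-system with root $F$. Set
$x'_\lambda:=\sum_{\gamma\in F}x_{\lambda,\gamma}$. Then
$B(x_\lambda,x_\mu)=B(x'_\lambda,x'_\mu)$ for $\lambda\ne\mu$. The $x'_\lambda$
lie in a separable space, so there is a point $x$ each of whose neighbourhoods
contains $x'_\lambda$ for uncountably many $\lambda$. Now use the continuity of
$B$ at $(x,x)$.
\end{proof}

\section{Vector-valued Pisier-Xu norms}\label{s:PX}

Pisier and Xu \cite{PX} obtained nonreflexive spaces with good type and cotype
by real interpolation between bounded variation and the supremum norm. We use
the case $(\tfrac12,2)$ of their construction, written in terms of increments,
and we allow the norm of the target space to depend on the interpolation level.

A \emph{scale} on a vector space $E$ is a sequence of norms
$(\|\cdot\|_k)_{k\ge0}$ such that
\begin{equation}\label{e:scale}
\|\xi\|_l\le(1+|k-l|)^2\|\xi\|_k\qquad(\xi\in E,\ k,l\ge0).
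\end{equation}
A normed space is regarded as a constant scale. Let $L$ be linearly ordered. For
$x\in c_{00}(L;E)$ and $I\subseteq L$, put $x[I]:=\sum_{t\in I}x(t)$, and set
\[
|x|_{k,\infty}:=\sup_{I\text{ interval}}\|x[I]\|_k,\qquad
|x|_{k,1}:=\sum_{t\in L}\|x(t)\|_k,\qquad
\Phi_k(x):=\max\big\{2^{k/2}|x|_{k,\infty},\,2^{-k/2}|x|_{k,1}\big\}.
\]

\begin{definition}
We denote by $V(L;E)$ the space $c_{00}(L;E)$ equipped with
\[
\|x\|:=\inf\Big\{\Big(\sum_k\Phi_k(x_k)^2\Big)^{1/2}\ \Big|\
x=\sum_{k\ge0}x_k\text{ is a finite sum in }c_{00}(L;E)\Big\}.
\]
\end{definition}

The estimate for $b^<$ below is a version of Young's inequality for Stieltjes
integrals \cite{Young}.

\begin{proposition}\label{p:V}
There is an absolute constant $C_0$ such that the following hold.
\begin{enumerate}
\item\label{p:V1} $\|x[I]\|_0\le C_0\|x\|$ for every interval $I$. In particular,
$V(L;E)$ is a normed space.
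\item\label{p:V2} $\|x\|\le\Phi_k(x)$ for every $k$, $\|\one_t\xi\|\le\|\xi\|_0$,
and restriction to an interval does not increase the norm.
\item\label{p:V3} Let $b$ be a bilinear form on $E$ with
$|b(\xi,\xi')|\le M\|\xi\|_k\|\xi'\|_k$ for all $k,\xi,\xi'$. Then the forms
\[
b^=(x,y):=\sum_t b(x(t),y(t)),\qquad
b^<(x,y):=\sum_{s,t}\sgn_<(s,t)\,b(x(s),y(t))
\]
are bounded on $V(L;E)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\ref{p:V1}: If $x=\sum_kx_k$, then
$\|x[I]\|_0\le\sum_k(1+k)^22^{-k/2}\Phi_k(x_k)$. Apply the Cauchy-Schwarz
inequality.

\ref{p:V2}: The two inequalities follow by using a decomposition with one term.
Restriction to an interval increases none of the $\Phi_k$.

\ref{p:V3}: Let $\beta$ be either form. Summing first over the variable of $y$
gives $|\beta(x,y)|\le2M|x|_{k,1}|y|_{k,\infty}$. For $k\le l$, this and
\eqref{e:scale} imply
\[
|\beta(x,y)|\le2M(1+|k-l|)^22^{-|k-l|/2}\,\Phi_k(x)\Phi_l(y).
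\]
Exchanging the roles of $x$ and $y$ gives the same bound for $k\ge l$. Since
convolution with a summable sequence is bounded on $\ell_2$, the result follows
on decomposing $x$ and $y$.
\end{proof}

Type and cotype can be handled together. Let $1<p<2<q<\infty$, and let
$T=(t_{ji})$ be a real $n\times m$ matrix. We write $\|T\|_{p,q,E}$ for its norm
as an operator from $\ell_p^m(E)$ to $\ell_q^n(E)$. If $E$ is a scale, we take
the supremum over $k$.

\begin{definition}
A scale $E$ is \emph{Hilbert-like} if, whenever $1<p<2<q<\infty$, there is a
constant $C$ such that $\|T\|_{p,q,E}\le C\|T\|_{p,q,\ell_2}$ for all finite
real matrices $T$.
\end{definition}

Every scale of inner product norms is Hilbert-like, with $C=1$. For normed
spaces, the property passes to subspaces, completions and finite direct sums.

\begin{lemma}\label{l:type}
A Hilbert-like normed space has type $p$ for all $p\in[1,2)$ and cotype $q$ for
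all $q\in(2,\infty)$.
\end{lemma}

\begin{proof}
Fix $1<p<2<q<\infty$. Let $T$ have entries $2^{-m/q}\varepsilon_i$, with rows
indexed by $\varepsilon\in\{-1,1\}^m$ and columns by $i\le m$. By the
Khintchine-Kahane inequality, $\|T\|_{p,q,\ell_2}$ is bounded independently of
$m$. Hence so is $\|T\|_{p,q,E}$, which gives type $p$. Next, let $T'$ be the
transpose of the corresponding matrix for the conjugate exponents $q'<2<p'$. By
duality, $\|T'\|_{p,q,\ell_2}$ is bounded independently of $m$. Since $T'$ maps
$(2^{-m/p}\sum_i\varepsilon_i\xi_i)_\varepsilon$ to $(\xi_i)_i$, we obtain
cotype $q$.
\end{proof}

The following theorem adapts the type and cotype estimates of \cite{PX} to
scales. We give a direct proof by approximation with step functions, a device
that goes back to Bergh and Peetre \cite{BP}.

\begin{theorem}[permanence]\label{t:perm}
If the scale $E$ is Hilbert-like, then so is $V(L;E)$.
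\end{theorem}

\begin{proof}
Fix $1<p<2<q<\infty$ and a matrix $T$ with $\|T\|_{p,q,E}\le1$. It suffices to
bound $\|T\|_{p,q,V(L;E)}$ in terms of $p$ and $q$. Below, $C$ denotes constants
depending only on $p$ and $q$. Put
$\eta:=\min\{\frac1p-\frac12,\frac12-\frac1q\}$ and
$\sigma_d:=(1+|d|)^22^{-\eta|d|}$ for $d\in\mathbb Z$.

\emph{Claim.} Let $k\ge0$, let $x^1,\dots,x^m\in c_{00}(L;E)$, and set
$y^j:=\sum_it_{ji}x^i$. Then there are finite decompositions $y^j=\sum_ly^j_l$
such that
\begin{equation}\label{e:claim}
\Big(\sum_j\Phi_l(y_l^j)^q\Big)^{1/q}\le
C\sigma_{k-l}\Big(\sum_i\Phi_k(x^i)^p\Big)^{1/p}\qquad(l\ge0).
\end{equation}

To prove the claim, replace $L$ by the union of the supports, so that
$L=\{1,\dots,N\}$. Equip $E$ with $\|\cdot\|_k$, and put
$s_i:=2^{-k/2}\Phi_k(x^i)$. By homogeneity, assume that $\sum_is_i^p=1$. Define
$f\colon\{0,\dots,N\}\to\ell_p^m(E)$ by $f(t):=(\sum_{u\le t}x^i(u))_i$. Since
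$|x^i|_{k,\infty}\le s_i$ and $|x^i|_{k,1}\le2^ks_i$, we have $\|f(t)\|\le1$ and
\begin{equation}\label{e:var}
\sum_\nu\|f(t_\nu)-f(t_{\nu-1})\|^p\le\sum_is_i^{p-1}\,2^ks_i=2^k
\qquad\text{whenever }t_0<t_1<\cdots.
\end{equation}
For an integer $r\ge0$, define $f_r(0):=0$ and
\[
f_r(t):=\begin{cases}
f_r(t-1),&\text{if }\|f(t)-f_r(t-1)\|\le2^{-r/p};\\
f(t),&\text{otherwise.}
\end{cases}
\]
Then $\|f(t)-f_r(t)\|\le2^{-r/p}$ for all $t$, and $f_r$ has at most $2^{k+r}$
jumps by \eqref{e:var}. Moreover, $f_0=0$, and $f_r=f$ for large $r$. Thus $f$ is
the finite sum over $r\ge1$ of the functions
\[
f_r-f_{r-1}=\sum_\nu\one_{I_{r,\nu}}z_{r,\nu}.
\]
For each $r$, there are fewer than $2^{k+r+1}$ terms, the $I_{r,\nu}$ are
disjoint intervals of $L$, and $\|z_{r,\nu}\|\le3\cdot2^{-r/p}$. Put
$A_{r,j}:=(\sum_\nu\|(Tz_{r,\nu})_j\|_k^q)^{1/q}$. Then
\begin{equation}\label{e:A}
\Big(\sum_jA_{r,j}^q\Big)^{1/q}\le6\cdot2^{k/q}\,2^{-r(1/p-1/q)}.
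\end{equation}

For fixed $r$ and $j$, rank the indices $\nu$ by decreasing
$\|(Tz_{r,\nu})_j\|_k$, starting with rank $1$. Let $h^j_{r,l}$ be the sum of
the terms $\one_{I_{r,\nu}}(Tz_{r,\nu})_j$ whose rank lies in $[2^l,2^{l+1})$.
There are at most $2^l$ such terms, each bounded in norm by $2^{-l/q}A_{r,j}$,
and there are none if $l>k+r$. The increments
$y^j_{r,l}(t):=h^j_{r,l}(t)-h^j_{r,l}(t-1)$ therefore satisfy
\[
|y^j_{r,l}|_{k,\infty}\le2\cdot2^{-l/q}A_{r,j},\qquad
|y^j_{r,l}|_{k,1}\le2\cdot2^{l-l/q}A_{r,j}.
\]
By \eqref{e:scale}, $\Phi_l(y^j_{r,l})\le2(1+|k-l|)^22^{l(1/2-1/q)}A_{r,j}$. Set
$y_l^j:=\sum_ry^j_{r,l}$, so that $y^j=\sum_ly^j_l$. Summing \eqref{e:A} over
$r\ge\max\{1,l-k\}$, we obtain
\[
\Big(\sum_j\Phi_l(y_l^j)^q\Big)^{1/q}
\le C(1+|k-l|)^2\,2^{k/2}\,2^{(l-k)(1/2-1/q)-(l-k)^+(1/p-1/q)}
\le C\sigma_{k-l}\,2^{k/2}.
\]
This is \eqref{e:claim}, and the claim is proved.

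Now take arbitrary finite decompositions $x^i=\sum_kx_k^i$, and put
$a_k:=(\sum_i\Phi_k(x_k^i)^p)^{1/p}$. Apply the claim for each $k$ and add. This
yields decompositions $\sum_it_{ji}x^i=\sum_ly_l^j$ for which
$a'_l:=(\sum_j\Phi_l(y_l^j)^q)^{1/q}\le C\sum_k\sigma_{k-l}a_k$. The sequence
$(\sigma_d)$ is summable. Using Minkowski's inequality twice, with $p\le2\le q$,
we deduce that
\[
\Big(\sum_j\Big\|\sum_it_{ji}x^i\Big\|^q\Big)^{1/q}
\le\|(a'_l)\|_{\ell_2}\le C\|(a_k)\|_{\ell_2}
\le C\Big(\sum_i\Big(\sum_k\Phi_k(x_k^i)^2\Big)^{p/2}\Big)^{1/p}.
\]
Taking the infimum over the decompositions completes the proof.
\end{proof}

\section{An oscillating form}\label{s:W}

Avil\'es and Todorcevic \cite{AT} exclude nonseparable zero subspaces of
$\ell_1(\omega_1)$ by using a colouring of pairs to force two different values
of the form on a $\Delta$-system. We follow this strategy, but we need a form
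that is bounded on a Hilbert-like space. Our colouring compares two linear
orders, as does Sierpi\'nski's \cite{Sier}, and we multiply it by a positive
definite kernel.

Fix distinct numbers $r_\alpha\in(0,1)$, $\alpha<\omega_1$, and set
\[
E_1:=V([0,1];\RR),\qquad E_2:=V((\omega_1,\prec);E_1),\qquad
E_3:=V((\omega_1,<);E_2).
\]
Embed $c_{00}(\omega_1;\RR)$ into $E_3$ by sending the unit vector $e_\alpha$ to
$\one_\alpha(\one_\alpha(\one_{r_\alpha}1))$. Let $W$ be the completion of
$c_{00}(\omega_1;\RR)$ under the induced norm. By Theorem~\ref{t:perm}, $W$ is
Hilbert-like.

A \emph{rectangle} is the intersection of a $<$-interval and a $\prec$-interval
of $\omega_1$. For a rectangle $R$ and a finitely supported $w$, put
\[
f_{w,R}:=\sum_{\alpha\in R}w(\alpha)\one_{[0,r_\alpha)}\colon[0,1]\to\RR .
\]
Three applications of Proposition~\ref{p:V}\ref{p:V1}, the last one to the
interval $(t,1]$, give
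\begin{equation}\label{e:rect}
|f_{w,R}(t)|\le C_0^3\|w\|\qquad(0\le t\le1).
\end{equation}
In particular, $|w(\alpha)|\le C_0^3\|w\|$. In view of
Proposition~\ref{p:V}\ref{p:V2}, Lemma~\ref{l:basis} applies to $W$.

The form $b(x,y):=\int_0^1x[(t,1]]\,y[(t,1]]\,dt$ is bounded on $E_1$. By
Proposition~\ref{p:V}\ref{p:V3}, the skew form $b^\prec$ is bounded on $E_2$,
and the symmetric form $(b^\prec)^<$ is bounded on $E_3$. The latter induces a
bounded symmetric form $B_W$ on $W$, with
\begin{equation}\label{e:BW}
B_W(e_\alpha,e_\beta)=\sgn_<(\alpha,\beta)\,\sgn_\prec(\alpha,\beta)\,
\scal{\one_{[0,r_\alpha)}}{\one_{[0,r_\beta)}}_{L^2[0,1]}.
\end{equation}

We need a lower bound for $f_{v,R}$ that stays uniform as $v$ approaches a given
vector.

\begin{lemma}\label{l:jump}
Let $w\in W$ and $\lambda<\omega_1$ satisfy $w(\lambda)\ne0$. Then there is
$\delta>0$ such that every finitely supported $v$ with $\|v-w\|<\delta$
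satisfies $v(\lambda)\ne0$ and
\[
\|f_{v,R}\|_{L^2}^2\ge\delta\quad\text{for every rectangle $R$ containing
$\lambda$.}
\]
\end{lemma}

\begin{proof}
Put $c:=|w(\lambda)|$ and $\varepsilon:=c/(10C_0^3)$. Fix a finitely supported
$v_0$ with $\|v_0-w\|<\varepsilon$. Choose $\rho>0$ such that
$(r_\lambda-\rho,r_\lambda+\rho)$ lies in $(0,1)$ and contains no $r_\alpha$ with
$\alpha\in\supp v_0\smallsetminus\{\lambda\}$. Let $R$ be a rectangle containing
$\lambda$, and let $t\in(r_\lambda-\rho,r_\lambda)$. Then
\[
|f_{v_0,R}(t)-f_{v_0,R}(t+\rho)|=|v_0(\lambda)|\ge9c/10 .
\]
If $v$ is finitely supported and $\|v-w\|<\varepsilon$, then $v(\lambda)\neq0$,
and $|f_{v,R}-f_{v_0,R}|\le c/5$ by \eqref{e:rect}. Hence
$|f_{v,R}(t)-f_{v,R}(t+\rho)|\ge c/2$, and so
$f_{v,R}(t)^2+f_{v,R}(t+\rho)^2\ge c^2/8$. Integration in $t$ shows that
$\delta:=\min\{\varepsilon,\rho c^2/8\}$ works.
\end{proof}

\begin{theorem}[persistent oscillation]\label{t:osc}
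Let $I\subseteq\omega_1$ be uncountable, and let $(w_\lambda)_{\lambda\in I}$ be
a family in $W$ with $w_\lambda(\lambda)\ne0$. Then there are $\delta>0$ and an
uncountable $I_0\subseteq I$ such that
\[
\osc_{B_W}(w_\lambda:\lambda\in J)\ge\delta
\quad\text{for every uncountable }J\subseteq I_0 .
\]
\end{theorem}

\begin{proof}
The conclusion of Lemma~\ref{l:jump} persists when $\delta$ is decreased. So
there is an uncountable $I_0\subseteq I$ on which the family is bounded and a
single $\delta$ works for all pairs $(w_\lambda,\lambda)$.

Let $J\subseteq I_0$ be uncountable. Choose finitely supported vectors
$v_\lambda$ with rational coordinates such that
\begin{equation}\label{e:approx}
\|v_\lambda-w_\lambda\|<\delta,\qquad
|B_W(v_\lambda,v_\mu)-B_W(w_\lambda,w_\mu)|\le\delta/8\qquad(\lambda,\mu\in J).
\end{equation}
Note that $\lambda\in\supp v_\lambda$. Shrinking $J$ cannot increase the
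oscillation, so we pass to uncountable subsets freely.

By Fact~\ref{f:delta}, we may assume that the supports form a $\Delta$-system
with a root $F$ disjoint from $J$. Since the coordinates are rational, we may
further assume that
\[
v_\lambda=v+u_\lambda,\qquad u_\lambda=\sum_{i=1}^nc_i\,e_{a(\lambda,i)},\qquad
a(\lambda,1)=\lambda,
\]
where $\supp v=F$, the $a(\lambda,i)$ enumerate
$\supp v_\lambda\smallsetminus F$, and $v,n,c_1,\dots,c_n$ do not depend on
$\lambda$. The sets $\supp u_\lambda$ are pairwise disjoint, so only countably
many of them meet any given countable set. A recursion of length $\omega_1$
therefore lets us arrange that they all lie above $F$ in the order $<$, and that
\begin{equation}\label{e:order1}
\lambda<\mu\quad\Longrightarrow\quad a(\lambda,i)<a(\mu,j)\ \text{ for all }i,j.
\end{equation}
By Lemma~\ref{l:country}\ref{l:country1}, we may assume that the tuples
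$(a(\lambda,i))_i$ lie in one chain. As they are disjoint and
$a(\lambda,1)=\lambda$, this means that
\begin{equation}\label{e:order2}
\lambda\prec\mu\quad\Longrightarrow\quad a(\lambda,i)\prec a(\mu,i)\
\text{ for all }i.
\end{equation}
Put $\varphi_{\lambda,i}:=c_i\one_{[0,r_{a(\lambda,i)})}\in L^2[0,1]$. Since
$\RR\times L^2[0,1]^n$ is separable, we may finally assume that, for some
$s\in\RR$ and all $\lambda,\mu\in J$,
\begin{equation}\label{e:close}
|B_W(v,u_\lambda)-s|\le\delta/16,\qquad
\sum_{i,j}|\scal{\varphi_{\lambda,i}}{\varphi_{\mu,j}-\varphi_{\lambda,j}}|
\le\delta/8 .
\end{equation}

For $\lambda<\mu$ in $J$, set
\[
D(\lambda,\mu):=\sum_{i,j}\sgn_\prec\big(a(\lambda,i),a(\mu,j)\big)
\scal{\varphi_{\lambda,i}}{\varphi_{\lambda,j}}.
\]
Combining \eqref{e:BW}, \eqref{e:approx}, \eqref{e:order1} and \eqref{e:close},
we get
\begin{equation}\label{e:D}
|B_W(w_\lambda,w_\mu)-B_W(v,v)-2s-D(\lambda,\mu)|\le3\delta/8 .
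\end{equation}

By Lemma~\ref{l:country}\ref{l:country2}, $J$ contains a sequence $(\lambda_m)$
that is strictly increasing for both $<$ and $\prec$. By \eqref{e:order2},
Lemma~\ref{l:squares} applies to the sequences $(a(\lambda_m,i))_m$ in
$(\omega_1,\prec)$. It yields $\lambda<\mu$ in $J$ and a partition $(M_\nu)$ of
$\{1,\dots,n\}$ with
\[
D(\lambda,\mu)=\sum_\nu\Big\|\sum_{i\in M_\nu}\varphi_{\lambda,i}\Big\|^2_{L^2}.
\]
Let $M$ be the part containing $1$. Let $R$ be the intersection of the
$\prec$-convex hull of $\{a(\lambda,i)\mid i\in M\}$ with the $<$-interval of
ordinals above $F$. Then $R$ is a rectangle containing $\lambda$, and
Lemma~\ref{l:squares}\ref{l:squares1} shows that
$R\cap\supp v_\lambda=\{a(\lambda,i)\mid i\in M\}$. By the choice of $\delta$,
\[
D(\lambda,\mu)\ge\|f_{v_\lambda,R}\|_{L^2}^2\ge\delta .
\]
The set $J$ also contains a $<$-increasing sequence that is strictly
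$\prec$-decreasing. Reversing $\prec$ preserves the rectangles and changes the
sign of $D$. The same argument thus gives $\lambda'<\mu'$ in $J$ with
$D(\lambda',\mu')\le-\delta$. By \eqref{e:D},
\[
B_W(w_\lambda,w_\mu)-B_W(w_{\lambda'},w_{\mu'})\ge2\delta-3\delta/4\ge\delta .
\qedhere
\]
\end{proof}

\section{The counterexample}\label{s:main}

Our second space supplies the obstruction to positive definite forms. Its norm
is twisted slowly from one level to the next, in the spirit of Kalton and Peck
\cite{KP}, by maps that preserve an indefinite form.

Let $K$ be the Hilbert space with orthonormal basis $\zeta_0,\zeta_1,\dots$, and
write $\xi_n$ for the coordinates of $\xi\in K$. Set
\[
[\xi,\xi']:=\xi_0\xi'_0-\sum_{n\ge1}\xi_n\xi'_n,\qquad
u_n^\pm:=\zeta_0\pm\zeta_n\quad(n\ge1).
\]

\begin{lemma}\label{l:boost}
There is a scale of Hilbert norms on $K$, with $\|\cdot\|_0$ the original norm,
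such that the following hold.
\begin{enumerate}
\item\label{l:boost1} $|[\xi,\xi']|\le\|\xi\|_k\|\xi'\|_k$ for all $k,\xi,\xi'$.
\item\label{l:boost2} For each $n\ge1$ and each choice of sign, there is $k$ with
$\|u_n^\pm\|_k=\sqrt2/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\tau>0$, let $\Lambda_{n,\tau}$ be the operator that multiplies $u_n^+$ by
$\tau$, multiplies $u_n^-$ by $1/\tau$, and fixes $\zeta_m$ for $m\ne0,n$. Since
$[u_n^\pm,u_n^\pm]=0$, it preserves $[\cdot,\cdot]$. Both it and its inverse have
norm $\max\{\tau,1/\tau\}$. For $n=1,2,\dots$ in turn, list the operators
$\Lambda_{n,\tau}$ with
\[
\tau=1,2,\dots,n,\ n-1,\dots,1,\ \tfrac12,\dots,\tfrac1n,\
\tfrac1{n-1},\dots,1,
\]
where the list for $n=1$ consists of the identity alone. Call the resulting
sequence $\Lambda_0,\Lambda_1,\dots$, and set $\|\xi\|_k:=\|\Lambda_k\xi\|$.
Then \ref{l:boost1} and \ref{l:boost2} hold.

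It remains to check \eqref{e:scale}. The norms $\|\Lambda_k\|$ are positive
integers, and consecutive ones differ by at most one. If $\Lambda_j$ is the
identity for some $j$ between $k$ and $l$ inclusive, then $\|\Lambda_l\|$ and
$\|\Lambda_k^{-1}\|$ are at most $1+|k-l|$. Otherwise
$\Lambda_k=\Lambda_{n,\tau}$ and $\Lambda_l=\Lambda_{n,\tau'}$, with the same $n$
and with $\tau,\tau'$ on the same side of $1$. Then
$\|\Lambda_l\Lambda_k^{-1}\|=\max\{\tau/\tau',\tau'/\tau\}\le1+|k-l|$. In both
cases \eqref{e:scale} follows.
\end{proof}

Order $L:=\omega_1\times\{0,1\}$ lexicographically, using $<$ on $\omega_1$. For
$g\in c_{00}(\omega_1;K)$, define $\tilde g\in V(L;K)$ by
$\tilde g(\gamma,0):=g(\gamma)$ and $\tilde g(\gamma,1):=-g(\gamma)$. Let $G$ be
the completion of $c_{00}(\omega_1;K)$ under $\|g\|:=\|\tilde g\|$. By
Theorem~\ref{t:perm}, $G$ is Hilbert-like. By Proposition~\ref{p:V},
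Lemma~\ref{l:basis} applies to $G$, and
\[
B_G(g,g'):=\sum_\gamma[g(\gamma),g'(\gamma)]
=\tfrac12\sum_{t\in L}[\tilde g(t),\tilde g'(t)]
\]
extends to a bounded symmetric form on $G$.

\begin{proposition}\label{p:G}
The following hold.
\begin{enumerate}
\item\label{p:G1} For each $n\ge1$ and each choice of sign, there is an integer
$N=N_n^\pm\ge1$ such that
\[
\Big\|\sum_{\gamma\in F}\varepsilon_\gamma\one_\gamma u_n^\pm\Big\|\le
3\sqrt N/n
\]
for all $F\subseteq\omega_1$ with $|F|=N$ and all $\varepsilon_\gamma\in\{-1,1\}$.
\item\label{p:G2} If $g\in G$ and $g(\gamma)\in\RR\zeta_0$ for all
$\gamma\ge\alpha$, then
\[
B_G(g,g)=B_G(P_\alpha g,P_\alpha g)+\sum_{\gamma\ge\alpha}g(\gamma)_0^2 .
\]
In particular, the last sum is finite.
\end{enumerate}
\end{proposition}

\begin{proof}
\ref{p:G1}: Take $k$ from Lemma~\ref{l:boost}\ref{l:boost2}, and put $N:=2^k$.
Let $g$ be the sum in question. When $\tilde g$ is summed over an interval, all
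but at most two terms cancel. Hence $|\tilde g|_{k,\infty}\le2\sqrt2/n$, while
$|\tilde g|_{k,1}=2\sqrt2N/n$. Thus
$\|g\|\le\Phi_k(\tilde g)\le2\sqrt2\sqrt N/n$.

\ref{p:G2}: We have
$B_G(P_\beta g,P_\beta g)=B_G(P_\alpha g,P_\alpha g)
+\sum_{\alpha\le\gamma<\beta}g(\gamma)_0^2$ for $\alpha\le\beta\le\omega_1$, by
induction on $\beta$. At successor stages, use that $\one_\beta K$ is
$B_G$-orthogonal to $P_\beta G$. At limit stages, use
Lemma~\ref{l:basis}\ref{l:basis2} and the nonnegativity of the summands.
\end{proof}

We now join $G$ and $W$.

\begin{theorem}[failure of the dichotomy]\label{t:main}
Let $\kappa$ be an uncountable cardinal. Then there are a real Banach space $X$
of density $\kappa$ and a quadratic form $Q$ on $X$ such that the following hold.
\begin{enumerate}
\item\label{t:main1} $X$ has type $p$ for every $p\in[1,2)$ and cotype $q$ for
every $q\in(2,\infty)$.
\item\label{t:main2} Every bounded operator from $X$ into a Banach space of
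cotype $2$ has nonseparable kernel. In particular, $X$ admits no positive
definite quadratic form.
\item\label{t:main3} Every zero subspace of $Q$ is separable.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $H:=\ell_2(\kappa)$, fix a bijection
$\iota\colon\omega_1\times\{1,2,\dots\}\to\omega_1$, and put
$\theta_n:=1/(n\max\{N_n^+,N_n^-\})$. Define
\begin{equation}\label{e:X}
X:=\big\{(g,w,h)\in G\oplus W\oplus H\ \big|\
w(\iota(\gamma,n))=\theta_n\,g(\gamma)_n\text{ for all }\gamma<\omega_1,\
n\ge1\big\}
\end{equation}
and
\begin{equation}\label{e:Q}
Q(g,w,h):=B_G(g,g)+B_W(w,w)+\|h\|^2 .
\end{equation}
The constraints in \eqref{e:X} are continuous, so $X$ is a Banach space. It
contains $H$, and $G$ and $W$ have density at most $\aleph_1$. Hence $X$ has
density $\kappa$.

\ref{t:main1}: The spaces $G$, $W$ and $H$ are Hilbert-like, and so is $X$. Apply
Lemma~\ref{l:type}.

\ref{t:main2}: The vectors
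\[
x^\pm_{\gamma,n}:=(\one_\gamma u_n^\pm,\ \pm\theta_ne_{\iota(\gamma,n)},\ 0),
\qquad y_\gamma:=(\one_\gamma\zeta_0,0,0)
\]
belong to $X$, and
\begin{equation}\label{e:mid}
y_\gamma=\tfrac12(x^+_{\gamma,n}+x^-_{\gamma,n})\quad\text{for every }n\ge1 .
\end{equation}
Let $T$ be an operator of norm at most one from $X$ into a space of cotype $2$
with constant $C$. Fix $n$ and a sign, and let $|F|=N=N_n^\pm$. Since
$\|e_\alpha\|\le1$, Proposition~\ref{p:G}\ref{p:G1} gives
\[
\Big\|\sum_{\gamma\in F}\varepsilon_\gamma x^\pm_{\gamma,n}\Big\|
\le3\sqrt N/n+\theta_nN\le4\sqrt N/n
\]
for all signs $\varepsilon_\gamma$. Hence
$\sum_{\gamma\in F}\|Tx^\pm_{\gamma,n}\|^2\le N(4C/n)^2$. As $F$ is arbitrary,
fewer than $N$ indices $\gamma$ satisfy $\|Tx^\pm_{\gamma,n}\|>4C/n$. Remove
these indices for all $n$ and both signs. For each remaining $\gamma$,
\eqref{e:mid} yields $\|Ty_\gamma\|\le4C/n$ for all $n$. Thus $Ty_\gamma=0$ for
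all but countably many $\gamma$. By Proposition~\ref{p:V}\ref{p:V1}, the
$y_\gamma$ are at mutual distance at least $1/C_0$, so $\ker T$ is nonseparable.
The last assertion follows because Hilbert spaces have cotype $2$.

\ref{t:main3}: Let $Z$ be a zero subspace of $Q$. We first show that
\[
I:=\{\lambda<\omega_1\mid w(\lambda)\ne0\text{ for some }(g,w,h)\in Z\}
\]
is countable. Suppose not, and pick $(g_\lambda,w_\lambda,h_\lambda)\in Z$ with
$w_\lambda(\lambda)\ne0$ for each $\lambda\in I$. Take $\delta$ and $I_0$ from
Theorem~\ref{t:osc}. By polarization,
\begin{equation}\label{e:polar}
B_W(w_\lambda,w_\mu)=-B_G(g_\lambda,g_\mu)-\scal{h_\lambda}{h_\mu}
\qquad(\lambda,\mu\in I).
\end{equation}
The form on the right satisfies the hypothesis of Lemma~\ref{l:tame} on
$G\oplus H$: use the subspaces $\one_\gamma K$ and the coordinate axes of $H$.
Its oscillation is therefore at most $\delta/2$ on some uncountable
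$J\subseteq I_0$. By \eqref{e:polar}, this contradicts Theorem~\ref{t:osc}.

Since $I$ is countable, there is $\alpha<\omega_1$ such that
$I\subseteq[0,\alpha)$ and $\iota(\gamma,n)\notin I$ for all $\gamma\ge\alpha$ and
$n\ge1$. Let $z=(g,w,h)\in Z$. Then $w\in P_\alpha W$ by
Lemma~\ref{l:basis}\ref{l:basis3}, and $g(\gamma)\in\RR\zeta_0$ for
$\gamma\ge\alpha$ by \eqref{e:X}. In view of Proposition~\ref{p:G}\ref{p:G2},
the equation $Q(z)=0$ reads
\begin{equation}\label{e:tail}
\sum_{\gamma\ge\alpha}g(\gamma)_0^2+\|h\|^2
=-B_G(P_\alpha g,P_\alpha g)-B_W(w,w).
\end{equation}
Consider the linear maps on $Z$ given by
\[
S_1z:=(P_\alpha g,w)\in P_\alpha G\oplus P_\alpha W,\qquad
S_2z:=\big((g(\gamma)_0)_{\gamma\ge\alpha},h\big)\in
\ell_2([\alpha,\omega_1))\oplus H .
\]
By \eqref{e:tail}, there is a constant $C'$ with $\|S_2z\|\le C'\|S_1z\|$ for all
$z\in Z$. Thus $S_2(Z)$ is a bounded linear image of $S_1(Z)$, which is separable
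by Lemma~\ref{l:basis}\ref{l:basis1}. So $S_2(Z)$ is separable as well.
Consequently, there are a separable subspace $H_0\subseteq H$ and
$\beta\in[\alpha,\omega_1)$ such that every $(g,w,h)\in Z$ has $h\in H_0$ and
$g(\gamma)=0$ for all $\gamma\ge\beta$. By Lemma~\ref{l:basis}, $Z$ lies in the
separable space $P_\beta G\oplus P_\alpha W\oplus H_0$.
\end{proof}

\section{Sharpness and consequences}\label{s:sharp}

We recall the positive result with which Theorem~\ref{t:main} should be
compared, together with its short proof.

\begin{fact}[Aron, Boyd, Ryan and Zalduendo]\label{f:type2}
\emph{(See \cite{ABRZ}.)} Every Banach space of type $2$ satisfies the dichotomy.
\end{fact}

\begin{proof}
Let $X$ have type $2$, and let $Q(x)=B(x,x)$ have only separable zero subspaces.
Take a maximal zero subspace $Z$. Since $Z$ is separable, there is a bounded
operator $S\colon X\to\ell_2$ that is injective on $Z$ and whose kernel $Y$ is
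$B$-orthogonal to $Z$. By maximality, $Q$ has no zero in
$Y\smallsetminus\{0\}$. So $Q$ or $-Q$ is positive definite on $Y$, and there is
an injective bounded operator from $Y$ into a Hilbert space. By Maurey's theorem
\cite{Maurey}, every bounded operator from a subspace of a type $2$ space into a
Hilbert space has a bounded extension to the whole space. If $T$ is such an
extension, then $\|Sx\|^2+\|Tx\|^2$ is positive definite on $X$.
\end{proof}

\begin{corollary}[characterization by type]\label{c:type}
Let $p\in[1,2]$. Then the following are equivalent.
\begin{enumerate}
\item Every Banach space of type $p$ satisfies the dichotomy.
\item $p=2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorem~\ref{t:main} and Fact~\ref{f:type2}.
\end{proof}

Ferrer \cite{Fe09} derived the dichotomy for $C(K)$ spaces from a three-space
theorem for injections into Hilbert spaces. Our example shows how this step
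fails in general.

\begin{corollary}\label{c:three}
Let $X$ and $Q$ be given by \eqref{e:X} and \eqref{e:Q}. Then there is a bounded
operator $S\colon X\to L^2[0,1]$ such that $Q$ is positive definite on
$Y:=\ker S$. Thus $Y$ injects into a Hilbert space and $X/Y$ injects into a
separable one, while $X$ injects into none.
\end{corollary}

\begin{proof}
By \eqref{e:rect}, $w\mapsto f_{w,\omega_1}$ extends to a bounded operator
$\pi\colon W\to L^2[0,1]$. A nonzero $w$ has a nonzero coordinate by
Lemma~\ref{l:basis}\ref{l:basis3}, so $\pi w\neq0$ by Lemma~\ref{l:jump}. Set
$S(g,w,h):=\pi w$. On $\ker S$ we have $w=0$, and hence $g(\gamma)\in\RR\zeta_0$
for all $\gamma$. Proposition~\ref{p:G}\ref{p:G2} gives
$Q(g,0,h)=\sum_\gamma g(\gamma)_0^2+\|h\|^2$. By
Lemma~\ref{l:basis}\ref{l:basis3}, this vanishes only if $g=0$ and $h=0$.
\end{proof}

\begin{remark}
By Corollary~\ref{c:three}, $Q(x)^2+\|Sx\|^4$ is a positive definite
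$4$-homogeneous polynomial on $X$. This agrees with the result of \cite{ABRZ}
that the dichotomy holds on spaces without such a polynomial, and it shows that
the degree $4$ in that result cannot be lowered to $2$.
\end{remark}

\section{Conclusion}\label{s:conc}

On a real Banach space with no positive definite quadratic form, every quadratic
form has an infinite-dimensional zero subspace \cite{ABRZ}. We have shown that
no larger density can be guaranteed, however large the density of the space, and
even if the space has type $p$ and cotype $q$ for all $p<2<q$.

Two questions are not answered by our construction. We do not know whether every
space of cotype exactly $2$ satisfies the dichotomy. Nor do we know whether the
dual of every separable Banach space satisfies it.

\end{document}
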